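\documentclass[12pt]{article}
\usepackage[top=27mm, bottom=27mm, left=22mm, right=22mm]{geometry}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{microtype}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\E}{\mathbb E}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cT}{\mathcal T}
\newcommand{\up}[1]{\langle #1\rangle}
\renewcommand{\Pr}{\mathop{\mathrm{Pr}}\nolimits}
\DeclareMathOperator{\Bin}{Bin}
\DeclareMathOperator{\VC}{VC}
\DeclareMathOperator{\cost}{cost}

\title{A short proof of the threshold theorem for set systems of bounded VC-dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

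\begin{abstract}
Shangguan proved that if a family $\F$ has VC dimension at most $d$ and expectation threshold $q(\F)$, then a random set of density $O(q(\F)\log((d+1)/\varepsilon))$ contains a member of $\F$ except with probability $\varepsilon$. We give a short direct proof of this theorem, with the same dependence on all parameters and without spread measures or linear programming. The idea is to replace the minimum fragment of Park and Pham by a fragment that maximizes the probability of being completed by a further random set, subject to a bounded penalty for its size. Parseval's identity and one double count then reduce the theorem, in a single step, to the Park--Pham--Bell theorem for sets of size $O(d^2/\varepsilon)$.
\end{abstract}

\section{Introduction}

How dense must a random set be before it is likely to contain a member of a given set system? The first-moment method gives a lower bound, and one would like to know how far this bound can be from the truth. We begin with the definitions. Logarithms are natural unless a base is shown.

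Fix a finite set $U$. Let $\Bin(U,p)$ denote the law of the random subset that keeps each point of $U$ independently with probability $p$. For $\G\subseteq2^U$, let $\up\G$ consist of the subsets of $U$ that contain a member of $\G$, and define the \emph{$a$-cost} of $\G$ by
\[
\cost_a(\G)=\sum_{T\in\G}a^{|T|}.
\]
A \emph{cover} of $\F$ is a family $\G$ with $\F\subseteq\up\G$, and $\F$ is \emph{$a$-small} if some cover has $a$-cost at most $1/2$. For a nonempty family $\F$ of nonempty sets, the \emph{expectation threshold} $q(\F)$ is the largest $a\in[0,1]$ such that $\F$ is $a$-small. The \emph{threshold} $p_c(\F)$ is the density $p$ at which $\up\F$ has probability $1/2$ under $\Bin(U,p)$. One has $0<q(\F)\le p_c(\F)$.

A family is \emph{$\ell$-bounded} if all its members have size at most $\ell$. For such families, with $\ell\ge2$, Park and Pham~\cite{PP} proved the bound $p_c(\F)=O(q(\F)\log\ell)$ conjectured by Kahn and Kalai~\cite{KK}. Their work followed that of Alweiss, Lovett, Wu and Zhang~\cite{ALWZ} and of Frankston, Kahn, Narayanan and Park~\cite{FKNP}. Bell~\cite{Bell} found the optimal dependence on the failure probability.

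\subsection{Main results}

\paragraph{The threshold theorem.}
Write $\F|_E=\{S\cap E:S\in\F\}$ for the family of \emph{traces} of $\F$ on $E$. The \emph{VC dimension} $\VC(\F)$ is the maximum size of a set $E$ with $\F|_E=2^E$. For $\ell$-bounded families with $\VC(\F)\le d$, Balogh, Bernshteyn, Delcourt, Ferber and Pham~\cite{BBDFP} replaced the factor $\log\ell$ by $\log(d+1)+\log^*\ell$, where $\log^*$ is the iterated logarithm. Shangguan~\cite[Theorem~1.1]{Shangguan} then obtained the following bound, which does not involve $\ell$, and showed that it is sharp up to the constant. Our purpose is to give a simpler proof of it.

\begin{theorem}[Shangguan]\label{thm:main}
The following holds for some absolute constant $C$. Let $d\ge1$ be an integer, let $0<\varepsilon\le1/2$, and let $\F$ be a nonempty family of nonempty subsets of $U$ with $\VC(\F)\le d$. Then $\Pr[W\in\up\F]\ge1-\varepsilon$ for $W\sim\Bin(U,p)$, where
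\[
p=\min\left\{1,Cq(\F)\log\frac{d+1}{\varepsilon}\right\}.
\]
Moreover, $p_c(\F)\le Cq(\F)\log(d+1)$.
\end{theorem}

\paragraph{The spread theorem.}
A probability measure $\nu$ on $2^U$ is \emph{$k$-spread} if $\nu(\{S:T\subseteq S\})\le k^{-|T|}$ for all $T\subseteq U$. In~\cite{Shangguan}, the next statement is proved first and is the main step towards Theorem~\ref{thm:main}. Here it comes at the end, as a consequence.

\begin{corollary}[{\cite[Theorem~1.3]{Shangguan}}]\label{cor:spread}
Let $C,d,\varepsilon$ be as above and let $k\ge1$. If $\F$ is the support of a $k$-spread probability measure and $\VC(\F)\le d$, then $\Pr[W\in\up\F]\ge1-\varepsilon$ for $W\sim\Bin(U,p)$, where $p=\min\{1,(C/k)\log((d+1)/\varepsilon)\}$.
\end{corollary}

\subsection{Comparison with earlier proofs}

\paragraph{The known route.}
Shangguan's proof has three stages. The first is a weighted trace estimate for spread measures, which develops a lemma of Ge, Wang, Xu and Zhao~\cite{GWXZ}. The second combines this estimate with minimum fragments and Bell's theorem to prove the spread theorem. The third passes to integral covers through the saturated constraints of a packing linear program, using the trace estimate and Bell's theorem again. The third stage can now be replaced by the equivalence of integral and fractional expectation thresholds in the preprint~\cite{OpenAI}, but that route still needs the first two stages. We know of no earlier proof that avoids them.

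\paragraph{The new step.}
We return to the double count of Balogh et al.~\cite[Section~3.2]{BBDFP}, which builds on~\cite{PP}. Their count loses a factor equal to the number of traces of $\F$ on the \emph{pivotal set} of a random set $Z$, that is, on the set of points whose deletion takes $Z$ out of $\up\F$. This set can have $\ell$ points, which leads to an iteration and to the term $\log^*\ell$.

We replace the indicator of $\up\F$ by the probability $g(Z)$ that $Z$ enters $\up\F$ after a further random set is added. By Parseval's identity, the number of points whose deletion lowers $g(Z)$ by at least $\gamma$ has moments bounded independently of $U$ and $\F$. A size penalty in the definition of a fragment forces all its points to be of this kind, with $\gamma$ only polynomially small in the size of the fragment. One round of the double count is then enough.

\paragraph{Other ingredients.}
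The plan of our last step is that of~\cite[Section~4]{Shangguan}: discard the large sets of a cover, find one of the remaining sets by Bell's theorem, and complete it with fresh randomness. Accepting a set once a random set is likely to complete it is an idea familiar from Rossman's quasi-sunflowers~\cite{Rossman}. Fourier bounds on pivotal points are classical (see~\cite{ODonnell}), and Li~\cite{Li} recently used the biased Fourier basis to study fractional covers.

We quote only two results, the Sauer--Shelah lemma and Bell's form of the Park--Pham theorem. Both are also quoted in~\cite{Shangguan}, and we use no result proved in that paper.

\paragraph{Organization of the paper.}
Section~\ref{sec:traces} bounds the expected number of traces on the pivotal set of $g$. Section~\ref{sec:fragments} defines the fragments and carries out the double count. Section~\ref{sec:thresholds} deduces Theorem~\ref{thm:main} and Corollary~\ref{cor:spread}.

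\section{A trace estimate for pivotal sets}\label{sec:traces}

In this section and the next, $d\ge1$ is an integer and $\F\subseteq2^U$ is nonempty with $\VC(\F)\le d$. The VC dimension enters only through the following lemma, which lets us count small subsets in place of traces. We will count the small subsets of a pivotal set by splitting each of them into blocks with large Fourier coefficients.

\begin{lemma}[Sauer~\cite{Sauer}, Shelah~\cite{Shelah}]\label{lem:sauer}
For every $E\subseteq U$, the size of $\F|_E$ is at most the number of sets $T\subseteq E$ with $|T|\le d$.
\end{lemma}

Fix $0<\rho<1$, put $r=\rho/(1-\rho)$, and let $\mu(Z)$ be the probability of $Z$ under $\Bin(U,\rho)$. Thus
\begin{equation}\label{eq:shift}
\mu(Y\cup T)=r^{|T|}\mu(Y)\qquad\text{whenever }Y\cap T=\varnothing.
\end{equation}
With $W\sim\Bin(U,\rho)$, define, for $Z\subseteq U$ and $\gamma>0$,
\[
g(Z)=\Pr_W[Z\cup W\in\up\F],\qquad
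P_\gamma(Z)=\{x\in Z:g(Z)-g(Z\setminus\{x\})\ge\gamma\}.
\]
The function $g$ is increasing and equals $1$ on $\up\F$.

\begin{proposition}\label{prop:trace}
If $0<\gamma\le1$ and $Z\sim\Bin(U,\rho)$, then
\[
\E_Z\bigl|\F|_{P_\gamma(Z)}\bigr|\le(2^d/\gamma)^{2d}.
\]
\end{proposition}

\begin{proof}
Put $K=(2^d/\gamma)^2\ge4$. The functions
\[
\chi_A(W)=\prod_{x\in A}\frac{\mathbf 1[x\in W]-\rho}{1-\rho}\qquad(A\subseteq U)
\]
form an orthogonal basis of $L^2(\mu)$, with $\E\chi_A^2=r^{|A|}$. For $Y\subseteq U$, the indicator of $Y\cup W\in\up\F$ depends only on $W\setminus Y$, so it has an expansion $\sum_{A\subseteq U\setminus Y}c_Y(A)\chi_A(W)$. Note that $\E_W\chi_A(T\cup W)$ is $1$ if $A\subseteq T$ and $0$ otherwise. This observation and Parseval's identity give, respectively,
\begin{equation}\label{eq:fourier}
g(Y\cup T)=\sum_{A\subseteq T}c_Y(A)\quad(T\subseteq U\setminus Y),
\qquad
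\sum_{A\subseteq U\setminus Y}c_Y(A)^2r^{|A|}\le1.
\end{equation}
Let $\mathcal A(Y)$ be the family of nonempty $A\subseteq U\setminus Y$ with $c_Y(A)\ge2^{1-d}\gamma$. The second part of \eqref{eq:fourier} shows that $\cost_r(\mathcal A(Y))\le K/4$.

Now put
\[
\cT_j(Y)=\{T\subseteq U\setminus Y:\ |T|\le j,\ T\subseteq P_\gamma(Y\cup T)\}.
\]
We prove by induction on $j$ that
\begin{equation}\label{eq:induction}
\cost_r(\cT_j(Y))\le K^j\qquad\text{for all }Y\subseteq U\text{ and }0\le j\le d.
\end{equation}
For $j=0$ we have $\cT_0(Y)=\{\varnothing\}$. Let $j\ge1$, let $T\in\cT_j(Y)$ be nonempty, and pick $x\in T$. By \eqref{eq:fourier},
\[
\gamma\le g(Y\cup T)-g(Y\cup(T\setminus\{x\}))=\sum_{A:\,x\in A\subseteq T}c_Y(A).
\]
The sum has at most $2^{d-1}$ terms, so $T$ contains some $A\in\mathcal A(Y)$. Moving $A$ from $T$ to $Y$ leaves the union $Y\cup T$ unchanged, and hence $T\setminus A\in\cT_{j-1}(Y\cup A)$. Therefore
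\[
\cost_r(\cT_j(Y))\le1+\sum_{A\in\mathcal A(Y)}r^{|A|}\cost_r(\cT_{j-1}(Y\cup A))
\le1+\frac{K^j}4\le K^j,
\]
which proves \eqref{eq:induction}.

Finally, apply Lemma~\ref{lem:sauer}, substitute $Y=Z\setminus T$, and use \eqref{eq:shift}:
\[
\E_Z\bigl|\F|_{P_\gamma(Z)}\bigr|
\le\sum_{Z\subseteq U}\ \sum_{T\subseteq P_\gamma(Z),\,|T|\le d}\mu(Z)
=\sum_{Y\subseteq U}\mu(Y)\cost_r(\cT_d(Y))\le K^d.\qedhere
\]
\end{proof}

\section{Penalized fragments}\label{sec:fragments}

We now assign to each member of $\F$ a fragment that is likely to be completed and that lies in a pivotal set. Proposition~\ref{prop:trace} will then give a cheap cover of the members whose fragments are large.

Fix $0<a<1/4$ and $0<\delta\le1/2$, and use the notation of Section~\ref{sec:traces} with $\rho=4a$. For $S\in\F$ and $V\subseteq U$, the \emph{penalized fragment} $M(S,V)$ is the set $M\subseteq S\setminus V$ that maximizes
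\[
g(V\cup M)+\frac{\delta}{|M|+1},
\]
with ties resolved by any fixed rule. For $m\ge1$, put $\gamma_m=\delta/(m(m+1))$.

\begin{lemma}\label{lem:fragment}
Let $M=M(S,V)$ and $m=|M|$. Then $g(V\cup M)\ge1-\delta$. If $m\ge1$, then also $M\subseteq P_{\gamma_m}(V\cup M)$.
\end{lemma}

\begin{proof}
Comparing $M$ with $S\setminus V$ gives $g(V\cup M)+\delta\ge g(V\cup S)=1$. For $x\in M$, comparing $M$ with $M\setminus\{x\}$ gives
\[
g(V\cup M)-g((V\cup M)\setminus\{x\})\ge\frac\delta m-\frac\delta{m+1}=\gamma_m.\qedhere
\]
\end{proof}

As in~\cite{BBDFP}, we cover a member with a large fragment by a trace containing that fragment. For $m\ge1$, let
\[
\cL_m(V)=\bigl\{S\cap P_{\gamma_m}(V\cup M(S,V)):\ S\in\F,\ |M(S,V)|=m\bigr\}.
\]
Every $S\in\F$ with $|M(S,V)|=m$ contains a member of $\cL_m(V)$.

\begin{lemma}\label{lem:large}
If $V\sim\Bin(U,\rho)$ and $t=\lceil256d^2/\delta\rceil$, then
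\[
\E_V\sum_{m>t}\cost_a(\cL_m(V))\le\frac\delta2.
\]
\end{lemma}

\begin{proof}
Fix $m>t$. For each pair $(V,B)$ with $B\in\cL_m(V)$, choose a member $S$ that gives rise to $B$, and put $M=M(S,V)$ and $Z=V\cup M$. Then $B\in\F|_{P_{\gamma_m}(Z)}$, and $M\subseteq B$ by Lemma~\ref{lem:fragment}. In particular, $|B|\ge m$. Since $V=Z\setminus M$, at most $2^{|B|}$ pairs $(V,B)$ lead to the same pair $(Z,B)$. Each of them has $\mu(V)=r^{-m}\mu(Z)\le(4a)^{-m}\mu(Z)$, by \eqref{eq:shift}. Using $2a\le1$ and Proposition~\ref{prop:trace}, we obtain
\[
\E_V\cost_a(\cL_m(V))
\le(4a)^{-m}\sum_{Z\subseteq U}\mu(Z)\sum_{\substack{B\in\F|_{P_{\gamma_m}(Z)}\\|B|\ge m}}(2a)^{|B|}
\le2^{-m}(2^d/\gamma_m)^{2d}.
\]
As $m>t$, we have $1/\gamma_m\le m^3$, $d\le\sqrt m/16$ and $\log_2m\le\sqrt m$. Hence
\[
2d\log_2(2^d/\gamma_m)\le2d^2+6d\log_2m\le\frac m{128}+\frac{3m}8\le\frac m2.
\]
The expectation in the lemma is therefore at most $\sum_{m>t}2^{-m/2}\le3\cdot2^{-t/2}\le6/t\le\delta/2$.
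\end{proof}

\section{The expectation-threshold theorem}\label{sec:thresholds}

The proof uses three independent random sets. The first determines the fragments, the second contains a small fragment, and the third completes it. For the second we need the Park--Pham theorem~\cite{PP} with Bell's bound on the failure probability; see also \cite[Theorem~1.5]{BBDFP} for this formulation.

\begin{lemma}[{Bell~\cite[Theorem~3]{Bell}}]\label{lem:bell}
For some absolute constant $c>0$, the following holds whenever $t\ge1$, $0<a\le1$ and $0<\delta\le1/2$. If $\cH\subseteq2^U$ is $t$-bounded and not $a$-small, then $\Pr[X\in\up\cH]\ge1-\delta$ for $X\sim\Bin(U,\min\{1,ca\log(t/\delta)\})$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We prove the first assertion for every $C\ge32(c+1)$. Taking $\varepsilon=1/2$ and using $\log(2(d+1))\le2\log(d+1)$ then gives both assertions with $C=64(c+1)$.

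Since $U\in\up\F$, we may suppose that $p<1$, and so $q(\F)<1/32$. We use Section~\ref{sec:fragments} with
\[
a=4q(\F),\qquad\delta=\varepsilon/3,\qquad t=\lceil256d^2/\delta\rceil.
\]
No cover $\G$ of $\F$ has $a$-cost less than $1$. Indeed, either $\varnothing\in\G$, or $\cost_a(\G)\ge2\cost_{a/2}(\G)>1$ because $a/2>q(\F)$.

Let $V,X,W$ be independent, with $V,W\sim\Bin(U,4a)$ and $X\sim\Bin(U,\min\{1,ca\log(t/\delta)\})$.

\paragraph{First exposure: discarding large fragments.}
By Lemma~\ref{lem:large} and Markov's inequality, with probability at least $1-\delta$ the family $\cL=\bigcup_{m>t}\cL_m(V)$ has $a$-cost less than $1/2$. Fix such a $V$, and let
\[
\cH=\{M(S,V):S\in\F,\ |M(S,V)|\le t\}.
\]
Since $M(S,V)\subseteq S$, adding $\cL$ to any cover of $\cH$ produces a cover of $\F$. Thus $\cH$ is not $a$-small.

\paragraph{Second and third exposures: finding and completing a fragment.}
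By Lemma~\ref{lem:bell}, with probability at least $1-\delta$ the set $X$ contains some $M\in\cH$. For every such $X$, Lemma~\ref{lem:fragment} gives
\[
\Pr_W[V\cup X\cup W\in\up\F]=g(V\cup X)\ge g(V\cup M)\ge1-\delta.
\]
Altogether, $V\cup X\cup W\in\up\F$ with probability at least $1-3\delta=1-\varepsilon$.

\paragraph{The total density.}
Since $(d+1)/\varepsilon\ge4$, we have $t/\delta\le9\cdot257\,(d/\varepsilon)^2\le((d+1)/\varepsilon)^8$. So $V\cup X\cup W$ is a binomial random set of density at most
\[
8a+ca\log\frac t\delta\le32(c+1)\,q(\F)\log\frac{d+1}\varepsilon\le p.
\]
Raising the density to $p$ can only increase the probability of $\up\F$, and the theorem follows.
\end{proof}

The spread theorem follows by the standard argument, as already noted in~\cite{Shangguan}.

\begin{proof}[Proof of Corollary~\ref{cor:spread}]
We may suppose that $\varnothing\notin\F$, since otherwise $\up\F=2^U$. If $\nu$ is $k$-spread with support $\F$ and $\G$ covers $\F$, then
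\[
1\le\sum_{T\in\G}\nu(\{S:T\subseteq S\})\le\cost_{1/k}(\G).
\]
Hence $q(\F)\le1/k$, and Theorem~\ref{thm:main} gives the result.
\end{proof}

\end{document}
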